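\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tm}{t_{\rm mix}}

\begin{document}

\title{Exact thresholds for a common generalized synchronization manifold in networks of structurally different time-delay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that mutually coupled, structurally different time-delay systems possess an invariant, globally attracting generalized synchronization (GS) manifold, as smooth as their nonlinearities, and we determine the coupling strength at which it appears. Such a manifold was earlier inferred from simulations of small motifs. Our results hold for every connected network and for arbitrary delays, and they extend to systems of different orders. We show that the transition from partial to global GS is a staircase: the network becomes a stable function of the history of $m$ signals once the coupling exceeds $1/\nu_{m+1}$, where the $\nu_m$ are the eigenvalues of the Laplacian weighted by the gains of the nodes. For Ikeda networks each step is exact, whatever the delays. We further show that every node is a bi-Lipschitz function of every other node at a coupling of the order of the mixing time of the graph, and that this order is optimal on every graph. The spectral gap does not suffice for this stronger property. On expanders with $N$ nodes, unequal delays can hide an oscillation from one node up to a coupling of order $\ln N$. Finally, the usual node-by-node auxiliary system test turns out to be neither necessary nor sufficient for global GS.
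\end{abstract}

\maketitle

\section{\label{sec1}Introduction}
Coupled chaotic systems can synchronize in several ways \cite{pikovsky}. Identical systems may follow one and the same trajectory. Systems that obey different equations usually cannot, but the motion of one may still be fixed by that of another. This is generalized synchronization (GS) \cite{rulkov}. For a drive and a response it is well understood: GS amounts to asymptotic stability of the response, which can be tested by driving an auxiliary copy with the same signal \cite{abarbanel,kocarev}. The resulting relation depends in general on the past of the drive, and not only on its present value \cite{tubes}.

Much less is known for mutual coupling. Moskalenko et al.\ \cite{mosk12} proposed a criterion based on Lyapunov exponents, and time-delay systems were later studied numerically in Ref.~\cite{mosk21}. Senthilkumar et al.\ \cite{epl} and Suresh et al.\ \cite{suresh} simulated small networks of time-delay systems with different nonlinearities, delays and orders. They attached an auxiliary copy to each node and saw the copies synchronize one after another. Supported by the mutual false nearest neighbor (MFNN) method, they concluded that the network passes from partial to global GS on a smooth common manifold. These conclusions rest on numerical evidence, and the node-by-node test is known to be unreliable under mutual coupling \cite{mosk13}.

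The available rigorous theory does not settle the question. Synchronization manifolds of systems without delay are constructed from normal hyperbolicity \cite{ach,josic} or by fixed point arguments \cite{hu}. The corresponding global reductions of delay equations require small delays or a spectral gap condition \cite{chicone,buza}. The theory of strongly coupled heterogeneous networks \cite{panteley,lee}, recently extended to communication delays \cite{jeong}, shows that the nodes agree up to a small error. It does not give an exact relation between them.

In this paper we construct the GS manifold in the space of histories, with no restriction on the delays, and we locate its onset. In particular, we obtain the following results.
\begin{enumerate}
\item The network is a stable function of a chosen set of linear signals if one explicit quadratic form is positive. For Ikeda networks this condition is also necessary, apart from the borderline case (Theorem~\ref{t1}). Optimizing over the signals gives all the thresholds between partial and global GS (Theorem~\ref{t2}).
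\item For the array, ring, star and global motifs of Ikeda systems with equal gains, the relation already fails on the attractor below the last threshold (Theorem~\ref{t3}).
\item Every single node can serve as the signal, with bounded distortion, once the coupling is of the order of the mixing time of the graph. This order is optimal on every graph, and on expanders the relation can be absent altogether below it (Theorems~\ref{t4}--\ref{t6}).
\item The existence results extend to systems of different orders, with an explicit effective gain (Theorem~\ref{t7}).
\end{enumerate}
The thresholds refer to all initial histories, so a particular chaotic attractor may synchronize earlier. No simulations are used.

Several of our tools are borrowed. Solving for the stable variables as a function of the whole past of the others is the idea behind determining forms of dissipative equations \cite{foias} and fading memory descriptions of driven systems \cite{boyd,grig}. Eigenvalue conditions of the type used here are familiar from complete synchronization and pinning control of identical systems \cite{wu,chen}. To our knowledge, the exact staircase for different delay systems, the mixing time law and the expander example are new.

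The paper is arranged as follows. Section~\ref{sec2} describes the systems, and Sec.~\ref{sec3} constructs the manifold. The transition from partial to global GS is derived in Sec.~\ref{sec4} and evaluated for network motifs in Sec.~\ref{sec5}. Section~\ref{sec6} treats GS with respect to single nodes, Sec.~\ref{sec7} treats systems of different orders, and Sec.~\ref{sec8} concludes.

\begin{table}[h]
\begin{tabular}{ll}
\hline\hline
GS & Generalized synchronization\\
MFNN & Mutual false nearest neighbor\\
MG & Mackey--Glass\\
PWL & Piecewise linear\\
TPWL~~ & Threshold piecewise linear\\
\hline\hline
\end{tabular}
\caption{Abbreviations.}
\end{table}

\section{\label{sec2}Structurally Different Time-delay Systems and Their Gains}
We consider $N\ge2$ systems on a connected undirected graph with positive link weights. Its Laplacian $L$ has degrees $d_j=L_{jj}$ and eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$. The model of Ref.~\cite{suresh} is
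\begin{equation}
\dot x_j=-\alpha_jx_j(t)+\beta_jf_j\big(x_j(t-\tau_j)\big)-\varepsilon\sum_lL_{jl}x_l(t),\qquad \alpha_j>0,\quad\varepsilon>0.
\label{model}
\end{equation}
To include higher orders later, we work with a wider class. A \emph{history} is a bounded continuous function on $(-\infty,0]$, with the supremum norm $\|\cdot\|_\infty$. The history of $x$ at time $t$ is $x^t(s)=x(t+s)$. An initial function for Eq.~(\ref{model}) may be continued into the past in any bounded continuous way. We study
\begin{equation}
\dot x=-Sx+F(x^t),\qquad S=\diag(\alpha_j)+\varepsilon L,
\label{net}
\end{equation}
where $F_j$ depends only on the history of $x_j$ and satisfies
\begin{equation}
|F_j(\phi)-F_j(\psi)|\le\int_{[0,\infty)}|\phi(-s)-\psi(-s)|\,\mu_j(ds).
\label{lip}
\end{equation}
Here $\mu_j$ is a nonnegative measure, and $K_j(\gamma)=\int e^{\gamma s}\mu_j(ds)$ is assumed finite for some $\gamma>0$. We call $K_j=K_j(0)$ the \emph{gain} of node $j$ and $c_j=K_j-\alpha_j$ its \emph{excess gain}. For Eq.~(\ref{model}), $\mu_j$ is a point mass at $\tau_j$ and $K_j$ is the Lipschitz constant of $\beta_jf_j$.

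By Eq.~(\ref{lip}), solutions exist uniquely for all $t\ge0$. If the $f_j$ are bounded, Eq.~(\ref{model}) has a compact global attractor, made up of the solutions that are defined and bounded on $\R$ \cite{hvl}.

A node is of class $C^n$ if the map that sends $\phi$ to the function $t\mapsto F_j(\phi^t)$ is $C^n$ on the space of histories. For Eq.~(\ref{model}) this holds when $f_j\in C^n(\R)$, because the derivatives of $f_j$ are uniformly continuous on bounded sets.

Let $\bar F_j(a)$ be the value of $F_j$ on the constant history $a$. We call node $j$ \emph{extremal} if
\begin{equation}
\bar F_j(0)=0,\qquad \bar F_j'(0)=K_j,\qquad \sup_{a\in\R}\ \operatorname{sgn}(a)\bar F_j(a)<\infty .
\label{extremal}
\end{equation}
The Ikeda feedback $\beta\sin x$ and the neural feedback $\beta\tanh x$, with $\beta>0$, are extremal for every delay.

\begin{table}[h]
\begin{tabular}{llcccc}
\hline\hline
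System~~ & $f(x)$ & ~$\alpha$~ & ~$\beta$~ & $K$ & $c$\\
\hline
MG & $x/(1+x^{10})$ & 0.5 & 1 & ~2.025~ & ~1.525~\\
PWL & odd; $x$ on $[0,0.8]$, $2-1.5x$ on $[0.8,4/3]$, $0$ beyond~~ & 1 & 1.2 & 1.8 & 0.8\\
TPWL & $5.2\max(-0.7,\min(x,0.7))-3.5x$ & 1 & 1.2 & 4.2 & 3.2\\
Ikeda & $\sin x$ & 1 & 5 & 5 & 4\\
\hline\hline
\end{tabular}
\caption{\label{tab}The systems of Ref.~\cite{suresh} and their gains. That paper lists the values of $\alpha$ and $\beta$ in the opposite order. We interchange them, since otherwise the uncoupled MG, PWL and Ikeda systems decay to zero. For MG the steepest slope is attained at $x^{10}=11/9$.}
\end{table}

\section{\label{sec3}Existence of the GS Manifold: Projected Auxiliary System Approach}
A mutually coupled network has no preferred drive, so we allow any linear signals to play that role. Let $E\subset\R^N$ be a subspace of dimension $m$, let $P$ be the orthogonal projection onto it, and put $\Pi=I-P$. We regard $u=Px$ as a set of $m$ driving signals. The \emph{projected auxiliary system} is
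\begin{equation}
\dot v=\Pi\big[-S(u+v)+F(u^t+v^t)\big],\qquad v(t)\in E^\perp .
\label{aux}
\end{equation}
For $E=\{x:x_j=0\}$ this is the auxiliary copy of node $j$ used in Ref.~\cite{suresh}. For $E=\spn\{\one\}$, with $\one=(1,\dots,1)$, it is a copy of the whole network driven only by the mean field.

Let $M_E$ be the set of histories $\phi$ for which $u=P\phi$ and $v=\Pi\phi$ satisfy Eq.~(\ref{aux}) for all $t\le0$. These are the histories that obey the network equation up to a force with values in $E$. Three properties follow from the definition:
\begin{itemize}
\item $M_E$ is forward invariant under Eq.~(\ref{net});
\item $M_E$ contains the histories of every solution that is bounded on $\R$;
\item $M_E\subset M_{E'}$ whenever $E\subset E'$.
\end{itemize}
We call $M_E$ a \emph{GS manifold} if it is a Lipschitz graph over the histories of $u$ and attracts every solution exponentially. We speak of partial GS if $1<m<N$, and of global GS if $m=1$. The stronger demand that every individual node can serve as the signal is treated in Sec.~\ref{sec6}.

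The decisive matrix is
\begin{equation}
Q=S-\diag(K_j)=\varepsilon L-W,\qquad W=\diag(c_j).
\end{equation}
Call $\gamma>0$ \emph{admissible} if $S-\gamma I-\diag(K_j(\gamma))$ is positive definite on $E^\perp$. If $Q$ is positive definite on $E^\perp$, then all small $\gamma$ are admissible, by continuity. Below, $C$ denotes constants that depend only on the network, on $E$ and on $\gamma$.

\begin{theorem}\label{t1}
Suppose that $Q$ is positive definite on $E^\perp$, and let $\gamma$ be admissible. Then for each $E$-valued history $u$ there is exactly one $H(u)\in M_E$ with $PH(u)=u$. The function $h(u)=\Pi H(u)(0)$ has the following properties.

(a) Its memory fades: $|h(u)-h(\tilde u)|^2\le C\int_{-\infty}^0e^{2\gamma t}|u-\tilde u|^2dt$.

(b) If the nodes are of class $C^n$, then so are $H$ and $h$.

(c) Every solution of Eq.~(\ref{aux}), with any continuous drive and any initial history, satisfies
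\begin{equation}
|v(t)-h(u^t)|\le Ce^{-\gamma t}\sup_{s\le0}|v(s)-h(u^s)|,\qquad t\ge0.
\label{attract}
\end{equation}
In particular, $\Pi x(t)-h(Px^t)\to0$ exponentially for every solution of the network, and $M_E$ is a GS manifold.

Conversely, suppose that all nodes are extremal and that $Q$ takes a negative value on $E^\perp$. Then $M_E$ is not a graph over $u$, and the auxiliary system driven by the network solution $x\equiv0$ has a nonzero equilibrium.
\end{theorem}

For an interval $J$ write $\|y\|_J^2=\int_Je^{2\gamma t}|y|^2dt$, and put $(\mu_j*|y_j|)(t)=\int|y_j(t-s)|\mu_j(ds)$. Minkowski's inequality gives
\begin{equation}
\big\|\mu_j*|y_j|\big\|_{(-\infty,T]}\le K_j(\gamma)\|y_j\|_{(-\infty,T]}.
\label{mink}
\end{equation}
If $y(t)\in E^\perp$ and $\dot y=\Pi(-Sy+g)$, then with $S_\gamma=S-\gamma I$ we have
\begin{equation}
\tfrac12\tfrac{d}{dt}\big(e^{2\gamma t}|y|^2\big)+e^{2\gamma t}\langle S_\gamma y,y\rangle=e^{2\gamma t}\langle y,g\rangle .
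\label{energy}
\end{equation}

\begin{lemma}\label{l1}
Let $\gamma$ be admissible and let $y:(-\infty,T]\to E^\perp$ be bounded and continuous. Suppose that on $[t_0,T]$ it satisfies $\dot y=\Pi(-Sy+g)$ with $|g_j|\le\mu_j*|y_j|+|b_j|$. Then
\[
e^{2\gamma T}|y(T)|^2\le e^{2\gamma t_0}|y(t_0)|^2+C\|y\|^2_{(-\infty,t_0]}+C\|b\|^2_{[t_0,T]} .
\]
\end{lemma}

\begin{proof}
Integrate Eq.~(\ref{energy}) over $J=[t_0,T]$. By Eq.~(\ref{mink}), the right-hand side is at most
\[
\sum_jK_j(\gamma)\big(\|y_j\|_J^2+\|y_j\|^2_{(-\infty,t_0]}\big)+\|y\|_J\|b\|_J .
\]
Admissibility gives $S_\gamma-\diag(K_j(\gamma))\ge\delta I$ on $E^\perp$ for some $\delta>0$. Since $\|y\|_J\|b\|_J\le\delta\|y\|_J^2+\|b\|_J^2/(4\delta)$, all terms containing $y$ on $J$ are absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The matrix $\Pi S$ is positive definite on $E^\perp$. A bounded $v$ therefore solves Eq.~(\ref{aux}) on $(-\infty,0]$ exactly when it is a fixed point of
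\[
\mathcal T_u(v)(t)=\int_{-\infty}^te^{-(t-s)\Pi S}\,\Pi\big[-Su(s)+F(u^s+v^s)\big]\,ds .
\]
Choose $\theta<1$ with $\diag(K_j(\gamma))\le\theta S_\gamma$ on $E^\perp$, and set
\[
n_T(v)^2=\int_{-\infty}^Te^{2\gamma(t-T)}\langle S_\gamma v,v\rangle\,dt .
\]
Let $w=v-\tilde v$ and $y=\mathcal T_u(v)-\mathcal T_u(\tilde v)$. Then $\dot y=\Pi(-Sy+g)$ with $|g_j|\le\mu_j*|w_j|$. Equations (\ref{mink}) and (\ref{energy}) and the Cauchy--Schwarz inequality give
\[
\tfrac12|y(T)|^2+n_T(y)^2\le e^{-2\gamma T}\sum_jK_j(\gamma)\|y_j\|_{(-\infty,T]}\|w_j\|_{(-\infty,T]}\le\theta\,n_T(y)\,n_T(w).
\]
Hence $n_T(y)\le\theta n_T(w)$ and $|y(T)|\le n_T(w)$. The norm $\sup_{T\le0}n_T(v)+\frac{1-\theta}2\|v\|_\infty$ is equivalent to the supremum norm, and in it $\mathcal T_u$ contracts by the factor $(1+\theta)/2$, uniformly in $u$. This proves the existence and uniqueness of $H(u)$. The uniform contraction principle \cite{chowhale} gives (b). Uniqueness also shows that $\Pi H(u)(t)=h(u^t)$ for $t\le0$.

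For (a), apply Lemma~\ref{l1} to $y=\Pi H(u)-\Pi H(\tilde u)$ with
\[
b_j=|(S(u-\tilde u))_j|+\mu_j*|u_j-\tilde u_j| ,
\]
and let $t_0\to-\infty$. For (c), note that $t\mapsto h(u^t)$ solves Eq.~(\ref{aux}), and apply the lemma to $y(t)=v(t)-h(u^t)$ with $t_0=0$ and $b=0$. If $x$ solves the network equation, then $v=\Pi x$ solves Eq.~(\ref{aux}) with $u=Px$ for $t\ge0$.

For the converse, consider
\begin{equation}
V(v)=\tfrac12\langle Sv,v\rangle-\sum_j\int_0^{v_j}\bar F_j(a)\,da .
\label{pot}
\end{equation}
By Eq.~(\ref{extremal}), $V(v)\to\infty$ as $|v|\to\infty$, and $V(v)=\frac12\langle Qv,v\rangle+o(|v|^2)$ near zero. The minimum of $V$ on $E^\perp$ is therefore negative and is attained at some $v^*\neq0$. There $\Pi[-Sv^*+\bar F(v^*)]=0$. The constant histories $0$ and $v^*$ both belong to $M_E$, and both have $u\equiv0$.
\end{proof}

On the manifold, the network reduces exactly to the $m$ equations $\dot u=P[-S(u+h(u^t))+F(H(u^t))]$. The condition for this does not involve the delays. They affect only the rate $\gamma$ and the constants. For Eq.~(\ref{model}) with $E=\spn\{\one\}$, any $\gamma$ with $\varepsilon\lambda_2>\gamma+\max_jK_je^{\gamma\tau_j}$ is admissible. The rate of attraction is thus at least $(\ln\varepsilon)/\max_j\tau_j-O(1)$ for large $\varepsilon$.

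\section{\label{sec4}Exact Thresholds for the Transition from Partial to Global GS}
We now ask how few signals are enough at a given coupling. Assume that every $c_j$ is positive, as in Table~\ref{tab}. Let
\begin{equation}
L\xi_m=\nu_mW\xi_m,\qquad 0=\nu_1<\nu_2\le\dots\le\nu_N,\qquad\langle W\xi_m,\xi_l\rangle=\delta_{ml},
\end{equation}
and define
\begin{equation}
E_m=\spn\{W\xi_1,\dots,W\xi_m\},\qquad\varepsilon_m=1/\nu_{m+1},\qquad1\le m\le N-1 .
\end{equation}

\begin{theorem}\label{t2}
(a) If $\varepsilon>\varepsilon_m$, then $M_{E_m}$ is a GS manifold, for all nonlinearities with the given gains and for all delays. These manifolds are nested. In particular, global GS holds for $\varepsilon>1/\nu_2$, with the weighted mean field $\sum_jc_jx_j$ as the signal.

(b) If $\varepsilon<\varepsilon_m$ and the nodes are extremal, then $M_E$ is not a GS manifold for any subspace $E$ of dimension at most $m$, whatever the delays.

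(c) If $\varepsilon<\varepsilon_m$, there is a network (\ref{model}) with the given $\alpha_j$ and with smooth bounded nonlinearities of gains at most $K_j$ that has, for all delays, two distinct exponentially stable equilibria with the same projection onto $E_m$.
\end{theorem}

Part (c) shows that the threshold is not an artifact of the auxiliary system. It uses a construction that we will need again.

\begin{lemma}\label{l2}
Let $w\in\R^N$ be such that, for each $j$, either $|(Sw)_j|<K_j|w_j|$ or $(Sw)_j=w_j=0$. Then there are bounded $C^\infty$ functions $f_j$, with Lipschitz constants at most $K_j$, for which $0$ and $w$ are exponentially stable equilibria of Eq.~(\ref{model}) with $\beta_j=1$, for all delays.
\end{lemma}

\begin{proof}
If $w_j=0$, take $f_j=0$. Otherwise let $f_j$ vanish near $0$ and equal $(Sw)_j$ near $w_j$. The strict inequality allows a smooth interpolation with slopes at most $K_j$ in modulus. Small deviations $y$ from either equilibrium then obey $\dot y=-Sy$.
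\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
For $v=\sum_la_l\xi_l$ we have $\langle Qv,v\rangle=\sum_l(\varepsilon\nu_l-1)a_l^2$. Since $E_m^\perp=\spn\{\xi_{m+1},\dots,\xi_N\}$ and $\xi_1$ is a multiple of $\one$, part (a) follows from Theorem~\ref{t1}.

If $\varepsilon<\varepsilon_m$, then $Q$ is negative definite on $\spn\{\xi_1,\dots,\xi_{m+1}\}$. This space meets $E^\perp$ nontrivially whenever $\dim E\le m$. The converse part of Theorem~\ref{t1} gives (b).

For (c), take $w=\xi_{m+1}\in E_m^\perp$. Then $(Sw)_j=(\alpha_j+\varepsilon\nu_{m+1}c_j)w_j$, and the factor in parentheses lies in $(0,K_j)$. Lemma~\ref{l2} applies.
\end{proof}

Thus, for Ikeda systems with arbitrary $\beta_j>\alpha_j$ and arbitrary delays, the least number of signals is exactly the number of indices $l$ with $\varepsilon\nu_l<1$, provided $\varepsilon$ is not itself a threshold. This number falls from $N$ to $1$ as $\varepsilon$ grows. The delays, which control the fractal dimensions of the uncoupled attractors, have no influence on it.

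\section{\label{sec5}Transition from Partial to Global GS in Network Motifs}
All links in this section have unit weight. For $N=2$ we find $\varepsilon_1=c_1c_2/(c_1+c_2)$. The MG--PWL pair of Table~\ref{tab} therefore has a global GS manifold for
\begin{equation}
\varepsilon>1.22/2.325\approx0.525 .
\end{equation}
Reference~\cite{suresh} reports global GS at $\varepsilon\approx0.5$, using its own criterion and particular trajectories. Our bound holds for all initial histories and all delays.

For the array MG--PWL--TPWL--Ikeda with $N=4$, the thresholds are the roots of $\det(\varepsilon L-W)=0$, that is, of
\begin{equation}
9.525\,\varepsilon^3-51.04\,\varepsilon^2+62.944\,\varepsilon-15.616=0 .
\end{equation}
Three signals suffice above $\varepsilon_3\approx0.33$, two above $\varepsilon_2\approx1.34$, and one above $\varepsilon_1\approx3.69$. For these mixed motifs we claim sufficiency only, because the MG, PWL and TPWL nodes are not extremal.

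For Ikeda systems with equal gains, $E_1=\spn\{\one\}$ and $\varepsilon_1=c/\lambda_2$. On symmetric motifs this threshold is exact in a stronger sense than in Theorem~\ref{t2}(b).

\begin{theorem}\label{t3}
Consider Ikeda systems with common $\alpha$ and $\beta$, where $c=\beta-\alpha>0$, and with arbitrary delays $\tau_j$. Suppose that the graph has an automorphism of order two under which some eigenvector for $\lambda_2$ is odd. If $\varepsilon>c/\lambda_2$, then on the global attractor every node is a $C^\infty$ function of the history of the mean field. If $\varepsilon<c/\lambda_2$, the attractor contains two distinct solutions that have the same mean field and agree at every node fixed by the automorphism.
\end{theorem}

\begin{proof}
The first claim follows from Theorems~\ref{t1} and \ref{t2}. For the second, minimize the function (\ref{pot}) over the vectors that are odd under the automorphism. Since $Q$ is negative on the odd eigenvector, the minimizer $w$ is nonzero. The gradient $Sw-\beta\sin w$ is odd, and it is orthogonal to all odd vectors, so it vanishes. Thus $0$ and $w$ are both equilibria. An odd vector has zero mean and vanishes at the fixed nodes.
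\end{proof}

The hypothesis holds for the four topologies of Refs.~\cite{epl,suresh}. For the array and the ring use a reflection. For the star ($N\ge3$) and for global coupling, exchange two equivalent nodes. The exact thresholds are, in this order,
\begin{equation}
\frac{c}{4\sin^2(\pi/2N)},\qquad\frac{c}{4\sin^2(\pi/N)},\qquad c,\qquad\frac cN .
\end{equation}

We can now assess the node-by-node test. By Theorem~\ref{t1} with $E=\{x:x_j=0\}$, the copy of node $j$ synchronizes from all initial data if $\varepsilon d_j>c_j$. For extremal nodes it fails to do so along $x\equiv0$ if $\varepsilon d_j<c_j$. The test thus measures degrees, whereas global GS depends on $\lambda_2$.

Take Ikeda systems with $\alpha=1$ and $\beta=5$. In an array of five, all the copies synchronize for $\varepsilon>4$. Yet for $\varepsilon<1/\sin^2(\pi/10)\approx10.47$ the network is a function neither of its mean field nor of its central node. For longer arrays this interval grows like $N^2$. In the other direction, an Ikeda pair has a global GS manifold for $2<\varepsilon<4$, where both copies fail the test. This gives a rigorous and quantitative form of the criticism in Ref.~\cite{mosk13}.

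\section{\label{sec6}Global GS with Respect to Every Node: The Mixing Time}
The MFNN method asks for more than one collective signal. It requires that close states of any node correspond to close states of any other \cite{rulkov,mosk12,suresh}. One could take $E$ to be the coordinate axis of node $i$, but this is wasteful. For extremal nodes with equal $c_j=c$, the test vector $\one-e_i$ shows that it needs $\varepsilon\ge c(N-1)/d_i$. We show instead that the single manifold
\[
M=M_{\spn\{\one\}}
\]
becomes a graph over every node at once, in general much earlier.

Let $p_s(i,l)=(e^{-sL})_{il}$ be the transition probabilities of the random walk on the graph, and let $L^+$ be the pseudoinverse of $L$. Define
\begin{equation}
\Delta_{ij}(s)=\sum_l|p_s(i,l)-p_s(j,l)|,\qquad
\Gamma=\max_{i,j}\int_0^\infty\!\Delta_{ij}(s)\,ds,\qquad
\Gamma_0=\max_{i,j}\sum_l|L^+_{il}-L^+_{jl}| .
\end{equation}
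The mixing time $\tm$ is the first $s$ at which $\bar d(s)=\frac12\max_{i,j}\Delta_{ij}(s)\le1/e$. These three quantities are comparable:
\begin{equation}
\tm/C_0\le\Gamma_0\le\Gamma\le4\tm ,
\label{equiv}
\end{equation}
with an absolute constant $C_0$. The first inequality is a theorem of Aldous, valid for all finite irreducible reversible chains in continuous time (see Ref.~\cite{aldous} and Chap.~4 of Ref.~\cite{af}). The second follows from $L^+_{il}-L^+_{jl}=\int_0^\infty[p_s(i,l)-p_s(j,l)]\,ds$. The third follows from the standard inequality $\bar d(s+s')\le\bar d(s)\bar d(s')$.

We also have
\begin{equation}
\frac2{\lambda_2}\le\Gamma\le\frac{2+\ln(N/2)}{\lambda_2}.
\label{gap}
\end{equation}
For the upper bound, integrate $\Delta_{ij}(s)\le\min\{2,\sqrt{2N}e^{-\lambda_2s}\}$. For the lower bound, let an eigenvector for $\lambda_2$ have its maximum at $i$ and its minimum at $j$. Applying $e^{-sL}$ to it shows that $\Delta_{ij}(s)\ge2e^{-\lambda_2s}$.

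Put $\alpha_0=\min_j\alpha_j$ and $\Lambda=\max_j(K_j+\alpha_j-\alpha_0)$. For scalar histories we also use the fading norms $\|\phi\|_{\infty,\sigma}=\sup_{t\le0}e^{\sigma t}|\phi(t)|$.

\begin{theorem}\label{t4}
Suppose that $q=\Lambda\Gamma/\varepsilon<1$. Then $M$ is a GS manifold. For each node $i$ and each scalar history $\phi$ there is exactly one element $(H_{1i}(\phi),\dots,H_{Ni}(\phi))$ of $M$ whose $i$th component is $\phi$. The maps $H_{ji}$ and $H_{ij}$ are inverse to each other, are of class $C^n$ if the nodes are, and satisfy
\begin{equation}
(1-q)\|\phi-\psi\|_\infty\le\|H_{ji}(\phi)-H_{ji}(\psi)\|_\infty\le\frac{\|\phi-\psi\|_\infty}{1-q}.
\label{bilip}
\end{equation}
For small $\sigma>0$ the same bounds hold in $\|\cdot\|_{\infty,\sigma}$, with a constant $q_\sigma<1$ that tends to $q$ as $\sigma\to0$. Along every solution, $x_j(t)-H_{ji}(x_i^t)(0)\to0$ exponentially.
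\end{theorem}

\begin{proof}
By Eq.~(\ref{gap}), $\varepsilon\lambda_2>2\Lambda$. Hence $Q$ is positive definite on $\one^\perp$ and Theorem~\ref{t1} applies.

Put $g_l(t)=F_l(x_l^t)-(\alpha_l-\alpha_0)x_l(t)$. A history $x$ lies in $M$ exactly when $v=\Pi x$ solves $\dot v=-(\alpha_0+\varepsilon L)v+\Pi g$. As $v$ is bounded, this means that
\[
v(t)=\int_0^\infty e^{-\alpha_0s}e^{-\varepsilon sL}\,\Pi g(t-s)\,ds .
\]
A vector in $\one^\perp$ is determined by the differences between its components and its $i$th component. Membership in $M$ is therefore equivalent to
\begin{equation}
x_j(t)=x_i(t)+\int_0^\infty e^{-\alpha_0s}\sum_l\big[p_{\varepsilon s}(j,l)-p_{\varepsilon s}(i,l)\big]g_l(t-s)\,ds\qquad\text{for all }j .
\label{pair}
\end{equation}
As a function of $x$, in the norm $\max_l\|x_l\|_{\infty,\sigma}$, the integral has Lipschitz constant at most
\[
q_\sigma=\max_l\big(K_l(\sigma)+\alpha_l-\alpha_0\big)\,\max_{i,j}\int_0^\infty e^{\sigma s}\Delta_{ij}(\varepsilon s)\,ds .
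\]
We have $q_0=q$, and $q_\sigma\to q$ by dominated convergence. With $x_i=\phi$ fixed, Eq.~(\ref{pair}) is thus a uniform contraction in the supremum norm for the other components. This gives existence, uniqueness and smoothness, and uniqueness shows that $H_{ij}$ inverts $H_{ji}$.

For two elements of $M$, let $a_l$ be the distance between their $l$th components in $\|\cdot\|_{\infty,\sigma}$. Equation~(\ref{pair}) gives $\max_la_l\le a_i+q_\sigma\max_la_l$. This is the upper bound in Eq.~(\ref{bilip}). The lower bound follows by exchanging $i$ and $j$.

Finally, let $x$ be any solution and let $\hat x^t=H(Px^t)\in M$. By Eq.~(\ref{attract}), $\|x_l^t-\hat x_l^t\|_{\infty,\sigma}=O(e^{-\sigma t})$ for small $\sigma$. Since $\hat x_j^t=H_{ji}(\hat x_i^t)$, the Lipschitz bound in this norm proves the last claim.
\end{proof}

Two consequences concern quantities measured in Ref.~\cite{suresh}. Let distances on the attractor be taken in $\|\cdot\|_{\infty,\sigma}$. Each term of the MFNN parameter is a product of two ratios of distances, and by Eq.~(\ref{bilip}) it is at most $(1-q_\sigma)^{-2}$. It is at least $1$ by the definition of nearest neighbors, so the parameter tends to unity at strong coupling. Moreover, bi-Lipschitz maps preserve Hausdorff and box dimensions. The sets of histories of the different nodes therefore have the same fractal dimension, however different the uncoupled systems are.

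For analytic systems, such as MG and Ikeda, the infinite past can be dispensed with.

\begin{corollary}
Suppose that the $f_j$ in Eq.~(\ref{model}) are bounded, Lipschitz and real analytic, and that $q<1$. Then, on the global attractor, the state of the whole network is a continuous function of $x_i|_{[-\delta,0]}$, for any node $i$ and any $0<\delta\le\max_j\tau_j$.
\end{corollary}

\begin{proof}
Solutions of an analytic equation with constant delays that are bounded on $\R$ are analytic in $t$ \cite{nussbaum}. If two of them agree at node $i$ on $[-\delta,0]$, they agree at that node for all times. By Theorem~\ref{t4} they coincide. Restriction to node $i$ and to $[-\delta,0]$ is thus a continuous injection of a compact set, and its inverse is continuous.
\end{proof}

Next we show that the mixing time cannot be replaced by a smaller quantity. Fix a graph and numbers $K>\alpha>0$, and consider all networks with $\alpha_j=\alpha$ and gains at most $K$. Let $D(\varepsilon)\in[1,\infty]$ be the least constant such that
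\[
\|x_j^0-\tilde x_j^0\|_\infty\le D(\varepsilon)\|x_i^0-\tilde x_i^0\|_\infty
\]
for all these networks, all nodes $i,j$, and all pairs of solutions bounded on $\R$. This \emph{distortion} is defined without reference to $M$ or to any auxiliary system.

\begin{theorem}\label{t5}
On every connected graph,
\begin{equation}
1+\frac{(K-\alpha)\Gamma_0}{2\varepsilon}\le D(\varepsilon)\le\frac1{1-K\Gamma/\varepsilon},
\end{equation}
where the upper bound holds for $\varepsilon>K\Gamma$. The lower bound is approached by pairs of exponentially stable equilibria of Eq.~(\ref{model}). In particular, for $K\ge2\alpha$ the coupling needed to guarantee $D\le2$ lies between $K\tm/(4C_0)$ and $8K\tm$.
\end{theorem}

\begin{proof}
The upper bound is Eq.~(\ref{bilip}). For the lower bound, let the pair $(i,j)$ attain $\Gamma_0$. Put $\eta_l=\operatorname{sgn}(L^+_{il}-L^+_{jl})$ and $\chi=L^+\eta$. Then $\chi_i-\chi_j=\Gamma_0$, and no difference between components of $\chi$ exceeds $\Gamma_0$, so $\chi$ is smallest at $j$. Also $L\chi$ is $\eta$ minus its mean, so $|(L\chi)_l|\le2$.

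For $0<a<(K-\alpha)/(2\varepsilon)$, set $w=\one+a(\chi-\chi_j\one)$. Then $w_l\ge1$ and
\[
|(Sw)_l|\le\alpha w_l+2a\varepsilon<Kw_l .
\]
By Lemma~\ref{l2}, $0$ and $w$ are stable equilibria of a network in the class. They differ by $1$ at node $j$ and by $1+a\Gamma_0$ at node $i$. Now let $a$ increase to its bound. The last claim follows from Eq.~(\ref{equiv}).
\end{proof}

By Eq.~(\ref{gap}), the thresholds of Theorems~\ref{t2} and \ref{t5} can differ by a factor of order $\ln N$. One might suspect that in between the relation between two nodes still exists and only has a large Lipschitz constant. For equilibria this is true. The difference $w\ne0$ of two equilibria satisfies $(S-\diag(k_l))w=0$ with $k_l\le K$. If $\varepsilon\lambda_2>K-\alpha$, this matrix has at most one nonpositive eigenvalue, so $0$ is its lowest one. By the Perron--Frobenius theorem, $w$ has no zero component.

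Unequal delays, however, shift phases, and oscillations that reach a node along different paths can cancel there.

\begin{theorem}\label{t6}
Let the graph be connected and $d$-regular, with $d\ge3$, unit weights and no cycle of length at most $2R$, where $R\ge2$. Let $o$ be any node, and let $f$ be a bounded function with Lipschitz constant $1$ and $f(x)=x$ near zero. If
\begin{equation}
\varepsilon\le\frac{(K-\alpha)(R-1)}{2\pi d},
\label{small}
\end{equation}
then there are $\beta_j\in[0,K]$ and delays $\tau_j\in(0,4\pi/(K-\alpha)]$ for which Eq.~(\ref{model}), with $\alpha_j=\alpha$ and $f_j=f$, has a periodic solution in which $x_o\equiv0$ and every other node oscillates. Since $x\equiv0$ is also a solution, no other node is a function of the history of node $o$.
\end{theorem}

\begin{proof}
Put $\ell=d-1$ and $a_r=(1-\ell^{-r})/(1-\ell^{-R})$ for $0\le r\le R$. Then $a_0=0$, $a_R=1$, and
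\begin{equation}
d\,a_r=a_{r-1}+\ell a_{r+1}\quad(0<r<R),\qquad1-a_{R-1}=\frac{\ell-1}{\ell^R-1}\le\frac1R .
\label{harm}
\end{equation}
Up to distance $R$ from $o$ the graph splits into $d$ tree-like branches. Assign to them angles $\vartheta_1,\dots,\vartheta_d\in[-\pi,\pi]$ with $\sum_ke^{{\rm i}\vartheta_k}=0$. Define $w_o=0$, and put $w_j=1$ at all nodes at distance at least $R$ from $o$. At a node of branch $k$ at distance $r$, with $1\le r\le R$, put
\[
w_j=a_r\exp\Big({\rm i}\vartheta_k\frac{R-r}{R-1}\Big).
\]
The two rules agree at $r=R$. The choice of angles gives $(Lw)_o=0$.

Write $\delta=\vartheta_k/(R-1)$. At distance $0<r<R$, Eq.~(\ref{harm}) gives
\[
\Big|\frac{(Lw)_j}{w_j}\Big|=\frac{|a_{r-1}(1-e^{{\rm i}\delta})+\ell a_{r+1}(1-e^{-{\rm i}\delta})|}{a_r}\le d|\delta| .
\]
At distance $R$ we have $|(Lw)_j|=|1-a_{R-1}e^{{\rm i}\delta}|\le1/R+|\delta|$. Farther out, $(Lw)_j=0$. Hence $|(Lw)_j/w_j|\le\pi d/(R-1)$ for all $j\ne o$.

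Let $\omega=(K-\alpha)/2$. For $j\neq o$, choose $\beta_j\ge0$ and $\tau_j\in(0,2\pi/\omega]$ such that
\[
\beta_je^{-{\rm i}\omega\tau_j}=\alpha+{\rm i}\omega+\varepsilon(Lw)_j/w_j .
\]
By Eq.~(\ref{small}), $\beta_j\le K$. The parameters of node $o$ may be chosen freely in the stated ranges. For small $\rho>0$, the function $x(t)=\rho\operatorname{Re}(we^{{\rm i}\omega t})$ stays where $f$ is linear, and it solves Eq.~(\ref{model}).
\end{proof}

For each prime $d-1\equiv1\pmod4$ there are arbitrarily large connected $d$-regular graphs with $\lambda_2\ge d-2\sqrt{d-1}$ and with girth at least a constant multiple of $\ln N$ \cite{lps}. On these graphs, with $d$, $\alpha$ and $K$ fixed, the mean field manifold exists above a coupling that stays bounded as $N\to\infty$. By Theorems~\ref{t4} and \ref{t6} and Eq.~(\ref{gap}), the coupling that guarantees any functional relation at all between every pair of nodes is of exact order $\ln N$. For identical systems, complete synchronization is guaranteed by the spectral gap alone \cite{wu}. Structural differences can therefore cost an unbounded factor.

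\section{\label{sec7}Transition to Global GS in Time-delay Systems of Different Orders}
Now let a node consist of a coupled variable $x$ and of internal variables $z_1,\dots,z_r$, where $r$ may vary from node to node. Omitting the node index, we write
\begin{equation}
\dot x=-\alpha x+G_0+(\text{coupling}),\qquad\dot z_p=-a_pz_p+G_p,\qquad a_p>0,\quad p=1,\dots,r .
\label{high}
\end{equation}
Each $G_p$ is a globally Lipschitz function of finitely many present or delayed values of $z_0=x,z_1,\dots,z_r$. Let $\mu_{pl}$ be the sum of point masses, placed at the delays, whose weights are the Lipschitz constants of $G_p$ in the values of $z_l$. Let $k_{pl}$ be its total mass, and put $B=(k_{pl}/a_p)_{p,l=1}^r$.

\begin{theorem}\label{t7}
Suppose that $B$ has spectral radius less than $1$ at each node. Then the internal equations have a unique bounded solution $z=Z(x)$ for each history of $x$. After this substitution, the node satisfies Eq.~(\ref{lip}) with the gain
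\begin{equation}
K=k_{00}+\sum_{p,l=1}^rk_{0p}\,[(I-B)^{-1}]_{pl}\,\frac{k_{l0}}{a_l},
\label{eff}
\end{equation}
and it is of class $C^n$ if the $G_p$ are. With these gains, each GS manifold of Theorems~\ref{t1}, \ref{t2} and \ref{t4}, supplemented by $z=Z(x)$, is invariant and attracts every solution of the full network exponentially.
\end{theorem}

\begin{proof}
Let $B(\gamma)_{pl}=(a_p-\gamma)^{-1}\int e^{\gamma s}\mu_{pl}(ds)$. For small $\gamma>0$ its spectral radius is still less than $1$. The vector $\xi=(I-B(\gamma))^{-1}\one$ is then positive, and $B\xi\le B(\gamma)\xi\le\theta\xi$ for some $\theta<1$. The equations
\[
z_p(t)=\int_0^\infty e^{-a_ps}G_p(t-s)\,ds
\]
thus define a contraction in the norm $\max_p\|z_p\|_\infty/\xi_p$, uniformly in $x$. This gives $Z$ and its smoothness.

Let $\mathcal B_{pl}$ be the convolution of $e^{-a_ps}ds$ with $\mu_{pl}$. Denote by $\mathcal B$ the matrix of these measures with $p,l\ge1$, and by $\mathcal B_0$ the column with $l=0$. The differences between two solutions satisfy $|\delta z|\le\mathcal B*|\delta z|+\mathcal B_0*|\delta x|$ componentwise. Iterating, and using $B^n\to0$, we get
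\[
|\delta z|\le\sum_{n\ge0}\mathcal B^{*n}*\mathcal B_0*|\delta x| .
\]
Substitution in $G_0$ yields Eq.~(\ref{lip}) with a measure of total mass (\ref{eff}). Its exponential moment is finite because $\sum_nB(\gamma)^n$ converges. Invariance follows from the uniqueness of $Z$.

For an arbitrary solution, let $y(t)=z(t)-Z(x^t)(0)$ and $Y(T)=\max_p\sup_{t\le T}e^{\gamma t}|y_p(t)|/\xi_p$. For $t\ge0$,
\[
|y_p(t)|\le e^{-a_pt}|y_p(0)|+\int_0^te^{-a_p(t-s)}\sum_{l\ge1}(\mu_{pl}*|y_l|)(s)\,ds .
\]
Hence $Y(T)\le Y(0)+\theta Y(T)$, so $y=O(e^{-\gamma t})$. The coupled variables therefore solve Eq.~(\ref{net}) with an exponentially decaying force. Lemma~\ref{l1}, with this force as $b$ and with a smaller admissible rate, gives exponential attraction.
\end{proof}

The gain (\ref{eff}) cannot be improved in general. If each $G_p$ is a nonnegative combination of hyperbolic tangents of its arguments, then $\bar F$ is bounded and has slope exactly $K$ at zero. The node is then extremal, and the thresholds of Theorem~\ref{t2} are exact for such networks of mixed order.

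If some internal variables $\zeta$ violate the condition on $B$, we keep them as additional driving signals and eliminate only the others. Their history then enters $Z$ and $F$ as a parameter. All the contractions above are uniform in this parameter, and the proofs of attraction compare histories with the same $\zeta$. The same thresholds therefore give a manifold that is a graph over $(u,\zeta)$. A change of $\zeta$ only adds a term to $b$ in Lemma~\ref{l1}, so the dependence on $\zeta$ is again Lipschitz with fading memory.

This covers the two examples of Ref.~\cite{suresh}.

(i) In the Ikeda--Hopfield pair, the coupled neuron obeys
\[
\dot x=-x+2\tanh x-1.5\tanh x(t-\tau)-0.1\tanh\zeta-0.1\tanh\zeta(t-\tau)+(\text{coupling}),
\]
where $\zeta$ is the second neuron. Its excess gain is $2.5$, and that of the Ikeda node is $4$. For $\varepsilon>20/13\approx1.54$ and all delays, there is a $C^\infty$ attracting manifold over $\zeta$ and one weighted mean. The numerical onset reported in Ref.~\cite{suresh} is $1.32$.

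(ii) In the MG--plankton pair, we keep all the plankton variables as signals, so that their equations are never used. Along every solution that exists for all $t\ge0$, the MG variable converges exponentially to a $C^\infty$ function of the plankton history once $\varepsilon>1.525$.

\section{\label{sec8}Conclusion}
We have proved the existence of the common GS manifold that was observed numerically in Ref.~\cite{suresh}, for every connected network and arbitrary delays, and for systems of different orders. It is invariant, attracts all solutions exponentially, and is as smooth as the nonlinearities. The transition from partial to global GS passes through nested manifolds at the couplings $1/\nu_N\le\dots\le1/\nu_2$. These values are exact for Ikeda networks and optimal for the class of systems with given gains.

Three properties of the graph govern three different effects. The degrees decide the node-by-node auxiliary test. The spectral gap decides whether one collective signal controls the network. The mixing time decides whether every node can take that role with bounded distortion.

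Two questions remain open. For fixed systems that are not extremal, such as MG, our thresholds are upper bounds, and the true values may depend on the delays. We have also not located the onset of GS on a single chaotic attractor, which may occur before the onset for all histories.

\end{document}
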